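# No Stable Strings in the Weinberg-Salam Model at Physical Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bosonic Weinberg-Salam model has no classically stable string when $\sin^2\theta_w\le 1/4$ and $3/2\le m_H^2/m_Z^2\le 2$, a range which contains the measured values. Every straight, static, purely magnetic solution of finite energy per unit length, other than the vacuum, has a negative mode. No ansatz or symmetry of the cross section is assumed. We also obtain a lower bound on the growth rate which is the same for all solutions. At the physical couplings it exceeds $m_Z/10$.

## 1. Introduction

Stable strings could have survived from the early universe, so it is natural to ask whether the standard model contains any. Its vacuum manifold is simply connected, but this does not decide the question. The embedded $Z$-string [1] carries no topological charge and is nevertheless stable for a light Higgs and $\theta_w$ near $\pi/2$. At the physical angle it is unstable. This was found numerically in [2], and Klinkhamer and Olesen [3] showed it analytically for $\theta_w\le\pi/4$. They also showed that the embedded $W$-string is unstable.

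The work of Perkins and Olesen [4] raised the possibility that the instability ends in a string with a $W$ condensate in its core. Achúcarro, Gregory, Harvey and Kuijken [5] minimized the energy numerically within an axially symmetric ansatz. Their condensed "Cinderella" string of winding $N$ turned out to be a gauge copy of the bare string of winding $N-1$. They considered it likely that no more complicated stable string exists, but could not exclude one.

Later work has made the question sharper. The general axially symmetric ansatz was analysed in [6]. Volkov then found numerically that dressed strings which are not gauge copies of bare ones do exist, even at physical couplings [7]. The stability of their current-carrying relatives was studied in [8]. Recent simulations [9] show the unit $Z$-string dissolving, while in a model with an additional triplet an unstable string can relax to a new stable one. All of these stability results concern particular axially symmetric solutions.

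In this paper we prove that, at and near the physical couplings, every string is unstable. This settles the question left open in [5], and it covers the dressed strings of [7] as well as any solution not yet found.

Since the solution is unknown, we sum the second variation of the energy over a family of perturbations and show that the sum is negative. This strategy comes from Lawson and Simons, and has been applied to gauge fields on spheres [10]. Our starting point is Leung's proof that nonconstant harmonic maps into $S^3$ are unstable [11], which uses constant vectors of $\mathbb R^4$. A gauge field with curvature generally admits no covariantly constant doublet. We use instead Gaussian packets, parallel transported from a centre, and average over the centre. The main task is to show that the extra energy this costs is smaller than the gain.

## 2. Electroweak strings without an ansatz

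We write the Higgs doublet as a quaternion $\Phi$, with inner product $\langle X,Y\rangle=\mathrm{Re}(X\bar Y)$. The group $SU(2)_L$ acts by left multiplication, and hypercharge by right multiplication with $e^{i\alpha}$. The potentials $W_k$ are imaginary quaternions and the $B_k$ are real ($k=1,2$). Both absorb their coupling constants. Lengths are measured in units of $1/m_Z$, and $|\Phi|=1$ in the vacuum. Put
$$c=\cos^2\theta_w,\quad s=\sin^2\theta_w,\quad \beta=m_H^2/m_Z^2,\quad \rho=|\Phi|,\quad w=1-\rho^2,$$
$$y_k=D_k\Phi=\partial_k\Phi+W_k\Phi+B_k\Phi i,$$
$$G=\partial_1W_2-\partial_2W_1+[W_1,W_2],\qquad F=\partial_1B_2-\partial_2B_1 .$$
Up to a constant factor, the energy per unit length is
$$E=\int\Big(\frac{|G|^2}{c}+\frac{F^2}{s}+|y|^2+\frac\beta4w^2\Big),\tag{2.1}$$
where unmarked integrals run over the transverse plane.

With the currents $J_k=\mathrm{Im}(y_k\bar\Phi)$ and $j_k=\langle y_k,\Phi i\rangle$, the field equations are
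$$D_kD_k\Phi=-\tfrac\beta2w\Phi,\qquad (D_1G,D_2G)=c\,(J_2,-J_1),\qquad(\partial_1F,\partial_2F)=s\,(j_2,-j_1).\tag{2.2}$$
By a *string* we mean any smooth solution of (2.2) with $0<E<\infty$.

Under $W_k\to W_k+\epsilon a_k$ and $\Phi\to\Phi+\epsilon\psi$, the energy changes by $\epsilon^2Q+O(\epsilon^3)$, where
$$\begin{aligned}Q=\int\Big\{&\frac1c\Big(|D_1a_2-D_2a_1|^2+2\langle G,[a_1,a_2]\rangle\Big)+|D_k\psi+a_k\Phi|^2\\&+2\langle a_k\psi,y_k\rangle+\beta\langle\Phi,\psi\rangle^2-\frac\beta2w|\psi|^2\Big\}.\end{aligned}\tag{2.3}$$
The kinetic energy defines the norm $\|(a,\psi)\|^2=\int(|a|^2/c+|\psi|^2)$.

**Theorem.** *Let $0<s\le 1/4$ and $3/2\le\beta\le2$. Every string admits a smooth, compactly supported perturbation with*
$$Q(a,\psi)<-\frac{\beta-1.42}{40}\,\|(a,\psi)\|^2.\tag{2.4}$$

Thus the spectrum of small oscillations reaches below $\omega^2=-(\beta-1.42)m_Z^2/40$. Gauge modes have zero frequency, so the negative modes are orthogonal to them and satisfy Gauss's law. The hypotheses on $s$ and $\beta$ are in force from now on. Terminating decimals in the estimates are exact numbers.

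## 3. Sum rules for an arbitrary string

We first collect what the field equations say about a general string. Since $y_k\bar\Phi=-\frac12\partial_kw+J_k$,
$$\rho^2|y|^2=|J|^2+\tfrac14|\nabla w|^2.\tag{3.1}$$
Where $\Phi\ne0$, $j_k$ is the component of $J_k$ along the unit quaternion $\Phi i\bar\Phi/\rho^2$. Hence $|v\cdot j|\le|v\cdot J|$ for every plane vector $v$, and (2.2) gives
$$\big|\nabla|G|\big|\le c|J|,\qquad|\nabla F|\le s|J|.\tag{3.2}$$

The Higgs equation implies
$$\Delta w=-2|y|^2+\beta\rho^2w.\tag{3.3}$$
So $\max(-w,0)$ is subharmonic. It is also square integrable, and therefore vanishes. Thus $0\le w\le1$, and it follows that $w$, $|G|$ and $F$ belong to $H^1(\mathbb R^2)$.

Below, integrations by parts are made with a radial cutoff $\chi(x/R)$, and then $R\to\infty$. Multiplying (3.3) by a nonnegative $\eta\in H^1$, or by $\eta=1$, gives
$$\int\eta|y|^2=\frac12\int\nabla\eta\cdot\nabla w+\frac\beta2\int\eta\rho^2w.\tag{3.4}$$
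For $\eta=1$ the cutoff error vanishes because $\nabla w\in L^2$ and the $L^2$ norm of $\nabla\chi(x/R)$ is independent of $R$. In particular $\int w=\int\rho^2w+\int w^2$ is finite.

Define
$$\mathcal J=\int|J|^2,\qquad\mathcal K=\frac14\int|\nabla w|^2,\qquad\mathcal U=\int\rho^2w^2,\qquad\mathcal V=\int w^3 ,$$
so that $\int w^2=\mathcal U+\mathcal V$. Taking $\eta=w$ and $\eta=1$ in (3.4), and using (3.1), we find
$$\int w|y|^2=2\mathcal K+\frac\beta2\mathcal U,\qquad \frac\beta2\int\rho^4w=\mathcal J+3\mathcal K,\tag{3.5}$$
$$\int|y|^2=\frac\beta2\int\rho^2w=\mathcal J+3\mathcal K+\frac\beta2\mathcal U.\tag{3.6}$$

The stress tensor $2\langle y_j,y_k\rangle+\delta_{jk}(|G|^2/c+F^2/s-|y|^2-\beta w^2/4)$ is conserved and integrable. Testing its conservation against $x_j$ gives Derrick's relation [12],
$$\int\Big(\frac{|G|^2}c+\frac{F^2}s\Big)=\frac\beta4(\mathcal U+\mathcal V).\tag{3.7}$$
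By (3.6) and (3.7), $w\equiv0$ would force $E=0$. So $\int w>0$ for every string.

Next let
$$S=[D_1,D_2]\Phi=G\Phi+F\Phi i,\qquad\Omega=y_2\bar y_1-y_1\bar y_2,$$
and note that $|\Omega|\le|y|^2$. We have $D_1J_2-D_2J_1=\mathrm{Im}(S\bar\Phi)+\Omega$. Pairing this with $G$ and using (2.2) gives
$$\int\langle G,\Omega\rangle=-c\mathcal J-\int\langle G\Phi,S\rangle.\tag{3.8}$$

We will also need two inequalities of Hardy type, valid for all real $\eta\in H^1$:
$$\int\eta^2|y|^2\le\frac{100}{189}\int|\nabla\eta|^2+\frac{5\beta}{16}\int(1-w^2)\eta^2,\tag{3.9}$$
$$\int\eta^2\rho^2|y|^2\le\frac18\int|\nabla\eta|^2+\frac\beta8\int\rho^2\eta^2.\tag{3.10}$$
By density and Fatou's lemma it suffices to prove them for smooth $\eta$ of compact support. Let $\zeta=\delta+\kappa w$ with $\delta,\kappa>0$. Inserting $\eta^2/\zeta$ in (3.4) gives
$$\int\frac{\eta^2|y|^2}\zeta+\frac\kappa2\int\frac{\eta^2|\nabla w|^2}{\zeta^2}=\int\frac{\eta\nabla\eta\cdot\nabla w}\zeta+\frac\beta2\int\frac{\eta^2\rho^2w}\zeta.\tag{3.11}$$

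For (3.9) take $\delta=0.1$ and $\kappa=0.9$. Then $1-\zeta=0.9\rho^2$ and $\zeta\ge0.1$, so (3.1) gives
$$\frac{|y|^2}{\zeta}\ge|y|^2+0.0225\,\frac{|\nabla w|^2}{\zeta^2}.$$
The total coefficient of $\eta^2|\nabla w|^2/\zeta^2$ is then $0.4725$, and completing the square produces $|\nabla\eta|^2/1.89$. Finally, $(1+w)(1+9w)\ge16w$ implies $\rho^2w/\zeta\le\frac58(1-w^2)$. This proves (3.9).

For (3.10) take $\kappa=1$. Completing the square gives
$$\int\frac{\eta^2|y|^2}{\zeta}\le\frac12\int|\nabla\eta|^2+\frac\beta2\int\rho^2\eta^2.$$
Now use $\rho^2\zeta\le\frac14+\delta$ and let $\delta\to0$.

## 4. A family of perturbations

Fix a centre $x_0$ and a quaternion $q\in\{1,i,j,k\}$. Write $z=x-x_0$ and $z^\perp=(-z_2,z_1)$. Let $e(x)$ be the doublet obtained by parallel transport of $q$ along the segment from $x_0$ to $x$. Set
$$u=g(z)\,e,\qquad g(z)^2=\frac1{3\pi}e^{-|z|^2/3}.$$
Our perturbation is
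$$a_k=\mathrm{Im}(u\bar y_k),\qquad\psi=fu,\qquad f=0.9\,w.\tag{4.1}$$
If $u$ were covariantly constant and $f$ were $w$, this would be gauge equivalent to $\delta\Phi=u-\langle\Phi,u\rangle\Phi$ with no change in the gauge field. On the vacuum manifold that is Leung's variation.

In the radial gauge centred at $x_0$, $e$ is constant and the potentials are integrals of the field strengths along rays. In covariant form this reads
$$D_ku=g\Big(-\frac{z_k}3e+\frac{z^\perp_k}2Me\Big),\qquad MX=\tilde GX+\tilde FXi,\tag{4.2}$$
$$\tilde G=\int_0^12(1-\tau)\,G(x-\tau z)\,d\tau,\qquad\tilde F=\int_0^12(1-\tau)\,F(x-\tau z)\,d\tau.\tag{4.3}$$
In (4.3), $G$ is parallel transported to $x$ along the segment. We abbreviate
$$y_\parallel=z\cdot y,\quad y_\perp=z^\perp\cdot y,\quad Y=S-\tfrac13y_\perp,\quad b^2=|\tilde G|^2+\tilde F^2,\quad LX=\tilde GX-3\tilde FXi.$$
Both $M$ and $L$ are antisymmetric operators, and $|y_\parallel|^2+|y_\perp|^2=|z|^2|y|^2$.

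As $q$ runs over its four values, $e$ runs over an orthonormal basis of the quaternions. For any such basis,
$$\sum eX\bar e=4\,\mathrm{Re}X,\qquad\sum eXe=-2\bar X,\qquad\sum\langle e,X\rangle\langle e,X'\rangle=\langle X,X'\rangle.\tag{4.4}$$

From (4.2),
$$D_1a_2-D_2a_1=g\,\mathrm{Im}\big(e\bar Y-\tfrac12(Me)\bar y_\parallel\big).$$
The squared norm of the quaternion in parentheses sums to $4|Y|^2+b^2|y_\parallel|^2-4\tilde F\langle Yi,y_\parallel\rangle$. The square of its real part, which must be subtracted, sums to $|Y+\frac12My_\parallel|^2$. For the mixed Higgs term, (4.4) gives
$$\sum\langle e,\mathrm{Im}(e\bar y_k)\Phi\rangle=3\langle y_k,\Phi\rangle,\qquad\sum\langle Me,\mathrm{Im}(e\bar y_k)\Phi\rangle=\langle L\Phi,y_k\rangle.$$
Omitting a common factor $g^2$ on the right, the terms of (2.3) therefore sum to
$$\begin{aligned}
\sum|D_1a_2-D_2a_1|^2&=3|Y|^2+\langle LY,y_\parallel\rangle+b^2|y_\parallel|^2-\tfrac14|My_\parallel|^2,\\
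\sum2\langle G,[a_1,a_2]\rangle&=4\langle G,\Omega\rangle,\\
\sum|D\psi|^2&=4|\nabla f-\tfrac13fz|^2+f^2|z|^2b^2,\\
\sum|a\Phi|^2&=\rho^2\sum|a|^2=3\rho^2|y|^2,\\
\sum2\langle D_k\psi,a_k\Phi\rangle&=-3(\nabla f-\tfrac13fz)\cdot\nabla w+f\langle L\Phi,y_\perp\rangle,\\
\sum2\langle a_k\psi,y_k\rangle&=-6f|y|^2,\\
\sum\big(\beta\langle\Phi,\psi\rangle^2-\tfrac\beta2w|\psi|^2\big)&=\beta f^2(\rho^2-2w).
\end{aligned}\tag{4.5}$$

We now integrate over the centre. At fixed $x$ this is an average $\mathbb E$ over $z$ with density $g^2$, for which $\mathbb Ez_k=0$ and $\mathbb Ez_jz_k=\frac32\delta_{jk}$. By (3.4), (3.9) and translation invariance of the $H^1$ norm, every term is absolutely integrable in $(x,x_0)$. Hence
$$I\equiv\int d^2x_0\sum_qQ=I_0+I_1+I_2+I_3,$$
where
$$\begin{aligned}
I_0&=\int\Big\{\frac{3|S|^2+\frac12|y|^2+4\langle G,\Omega\rangle}c+4|\nabla f|^2+\frac43f^2\\&\qquad\quad+3\rho^2|y|^2-3\nabla f\cdot\nabla w-6f|y|^2+\beta f^2(\rho^2-2w)\Big\},\\
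I_1&=\mathbb E\int\Big\{f^2|z|^2b^2+\frac1c\Big(b^2|y_\parallel|^2-\frac13\langle\tilde Gy_\perp,y_\parallel\rangle-\frac14|My_\parallel|^2\Big)\Big\},\\
I_2&=\frac1c\,\mathbb E\int\tilde F\langle y_\perp i,y_\parallel\rangle,\\
I_3&=\mathbb E\int\Big\{\frac1c\langle LS,y_\parallel\rangle+f\langle L\Phi,y_\perp\rangle\Big\}.
\end{aligned}$$
The gain in energy is contained in $I_0$. The other three terms come from the curvature of the gauge field.

## 5. The slipper fits

We estimate the four terms in turn, writing $\|\cdot\|_2$ for the $L^2$ norm.

**The local term.** Split $4\langle G,\Omega\rangle=7\langle G,\Omega\rangle-3\langle G,\Omega\rangle$. Apply (3.8) to the first part. For the second, (3.2) and (3.4) give
$$-\int\langle G,\Omega\rangle\le\int|G||y|^2\le c\sqrt{\mathcal{JK}}+\frac\beta2\int\rho^2w|G|.$$
Expanding $S$ shows that
$$3|S|^2-7\langle G\Phi,S\rangle\le\rho^2\big(3F^2+|F||G|-4|G|^2\big).$$
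Inserting $f=0.9w$ and using (3.1) and (3.5), we obtain
$$\begin{aligned}I_0\le{}&-4\mathcal J+3\sqrt{\mathcal{JK}}-5.64\,\mathcal K+(1.08-1.89\beta)\,\mathcal U+(1.08-1.62\beta)\,\mathcal V\\&+\frac1{2c}\int|y|^2+\frac1c\int\rho^2\Big(3F^2+|F||G|-4|G|^2+\frac{3\beta}2w|G|\Big).\end{aligned}\tag{5.1}$$

**The term $I_1$.** Discard $-\frac14|My_\parallel|^2$ and use
$$\tfrac13|\tilde G||y_\perp||y_\parallel|\le b^2|y_\perp|^2+\tfrac1{36}|y_\parallel|^2.$$
This gives
$$I_1\le\frac1{24c}\int|y|^2+\mathbb E\,|z|^2\int b^2\Big(\frac{|y|^2}c+0.81w^2\Big).$$
Let $\eta=(|G|^2+F^2)^{1/2}$, so that $|\nabla\eta|^2\le(c^2+s^2)|J|^2$. By Jensen's inequality,
$$b^2\le\int_0^12(1-\tau)\,\eta(x-\tau z)^2\,d\tau.$$
Apply (3.9) to each translate of $\eta$, and recall that $\mathbb E|z|^2=3$. The resulting weight multiplying $\eta^2$ is
$$\frac{15\beta}{16c}(1-w^2)+2.43w^2\le\frac52,$$
because $\beta\le2$ and $c\ge3/4$. Therefore
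$$I_1\le\frac1{24c}\int|y|^2+\frac{100}{63}\,\frac{c^2+s^2}c\,\mathcal J+\frac52\int(|G|^2+F^2).\tag{5.2}$$

**The term $I_2$.** Use $|y_\perp||y_\parallel|\le\frac12|z|^2|y|^2$, and apply (3.4) to each translate of $|F|$. With (3.2), this gives
$$I_2\le\frac3{2c}\Big(s\sqrt{\mathcal{JK}}+\frac\beta2\|\rho^2w\|_2\|F\|_2\Big)\le\frac12\sqrt{\mathcal{JK}}+\beta\|\rho^2w\|_2\|F\|_2.\tag{5.3}$$

**The term $I_3$.** Let $L_0$ be the value of $L$ at $z=0$. Since $\mathbb Ez=0$, we may replace $L$ by $L-L_0$ in $I_3$.

By (2.2), $z\cdot DG=c\,z^\perp\cdot J$ and $z\cdot\nabla F=s\,z^\perp\cdot j$. Integrating these along the segment in (4.3), we find that the operator norm of $L-L_0$ is at most
$$\Lambda=\ell\int_0^1(1-\tau)^2\,|z^\perp\cdot J(x-\tau z)|\,d\tau,\qquad\ell=c+3s=1+2s.$$
Minkowski's inequality gives $\mathbb E\int\Lambda^2\le\ell^2\mathcal J/6$. Since $(L-L_0)\Phi$ is orthogonal to $\Phi$, we also have
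$$|\langle(L-L_0)\Phi,y_\perp\rangle|\le\Lambda\,|z^\perp\cdot J|.$$

Put $X_1=\int|S|^2|y|^2$ and $X_2=\int w^2|J|^2$. The Cauchy-Schwarz inequality yields
$$I_3\le\frac\ell{2c}\sqrt{\mathcal JX_1}+\frac{9\ell}{20}\sqrt{\mathcal JX_2}\le X_1+\frac35X_2+\Big(\frac{\ell^2}{16c^2}+\frac{27\ell^2}{320}\Big)\mathcal J.\tag{5.4}$$
To bound $X_1$, use $|S|\le\rho(|G|+|F|)$ and apply (3.10) to $\eta=|G|+|F|$, whose gradient is at most $|J|$. To bound $X_2$, use $w^2|J|^2\le w^2\rho^2|y|^2\le\frac14w|y|^2$ and (3.5). The results are
$$X_1\le\frac{\mathcal J}8+\frac14\int\rho^2(|G|+|F|)^2,\qquad X_2\le\frac{\mathcal K}2+\frac\beta8\,\mathcal U.\tag{5.5}$$

**The sum.** Add (5.1)–(5.4), insert (5.5), and eliminate $\int|y|^2$ with (3.6). The coefficient of $\mathcal J$ is $-4+h(s)$, where
$$h(s)=\frac{13}{24c}+\frac{100}{63}\,\frac{c^2+s^2}c+\frac{\ell^2}{16c^2}+\frac{27\ell^2}{320}+\frac18.$$
Each term is convex in $s$. Since $h(0)<2.41$ and $h(1/4)<2.61$, we have $h<2.61$ throughout. In the coefficients of $\mathcal K$ and $\mathcal U$ we use $13/(24c)\le13/18$. Thus
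$$\begin{aligned}I\le{}&-1.39\,\mathcal J+3.5\sqrt{\mathcal{JK}}-3.17\,\mathcal K\\&+(1.08-1.453\beta)\,\mathcal U+(1.08-1.62\beta)\,\mathcal V+\mathcal R,\end{aligned}\tag{5.6}$$
where $\mathcal R$ collects the field strengths:
$$\begin{aligned}\mathcal R={}&\int\rho^2\Big\{\frac1c\Big(3F^2+|F||G|-4|G|^2+\frac{3\beta}2w|G|\Big)+\frac14(|G|+|F|)^2\Big\}\\&+\frac52\int(|G|^2+F^2)+\beta\|\rho^2w\|_2\|F\|_2 .\end{aligned}$$

Derrick's relation (3.7) gives
$$\frac52\int(|G|^2+F^2)=\frac{5\beta}8(\mathcal U+\mathcal V)-\frac52\int\Big(\frac sc|G|^2+\frac cs F^2\Big).$$
The mixed term obeys $(\frac1c+\frac12)|F||G|\le\frac{11}{12}(F^2+|G|^2)$. After these two steps, the coefficient of $F^2$ is at most $4+\frac14+\frac{11}{12}-\frac{15}2=-\frac73$. The coefficient of $|G|^2$ is at most $-\rho^2(\frac{17}6+\frac{11}3s)/c$.

Now complete the squares in $\|F\|_2$ and in $|G|$. The function $c\,(\frac{17}6+\frac{11}3s)$ is concave in $s$, and its endpoint values show that it is at least $\frac{45}{16}$. We obtain
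$$\mathcal R\le\frac{5\beta}8(\mathcal U+\mathcal V)+\frac{\beta^2}5\,\mathcal U+\frac{3\beta^2}{28}\int\rho^4w^2.\tag{5.7}$$

Since $3.5^2<4\cdot1.2\cdot2.6$, the first line of (5.6) is at most $-0.19(\mathcal J+3\mathcal K)$. By (3.5) this equals $-0.095\beta\int\rho^4w$.

Only the modulus of the Higgs field now remains. With $p=\rho^2=1-w$, we have shown that $I\le-\int wP$, where
$$P=0.095\beta\,p^2+(0.995\beta-1.08)\,w^2-\Big(1.08-0.828\beta+\frac{\beta^2}5\Big)pw-\frac{3\beta^2}{28}\,p^2w.\tag{5.8}$$

We claim that $P\ge(\beta-1.42)/10$ for $0\le w\le1$. Since $P$ is concave in $\beta$, it suffices to check the two endpoints. Because $p+w=1$ and $(p-2w)^2\ge0$, we have $p^2w\le(p^2+4pw)/9$. Writing the constant as a multiple of $(p+w)^2$, we find
$$\begin{aligned}\beta=\tfrac32:&\quad P-0.008\ge0.107p^2-0.412pw+0.404w^2,\\ \beta=2:&\quad P-0.058\ge0.084p^2-0.531pw+0.852w^2.\end{aligned}$$
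Both forms are positive definite, since $0.412^2<0.17<4(0.107)(0.404)$ and $0.531^2<0.282<4(0.084)(0.852)$. Therefore
$$I\le-\frac{\beta-1.42}{10}\int w.\tag{5.9}$$

On the other hand, (4.5) and (3.6) give
$$\int d^2x_0\sum_q\|(a,\psi)\|^2=\int\Big(\frac3c|y|^2+4f^2\Big)\le\int\big(2\beta\rho^2w+3.24w^2\big)<4\int w.\tag{5.10}$$
By (5.9) and (5.10), inequality (2.4) holds for some $q$ and a set of centres $x_0$ of positive measure.

For almost every centre, each term of $Q$ is integrable and $a,\psi\in L^2$. Multiplying $(a,\psi)$ by $\chi(x/R)$ with $R$ large then changes both sides of (2.4) arbitrarily little. This gives a smooth perturbation of compact support and completes the proof.

## 6. Conclusions

For $\sin^2\theta_w\le1/4$ and $3/2\le m_H^2/m_Z^2\le2$, the vacuum is the only stable finite-energy solution of the planar equations (2.2). The range includes all Higgs masses from 112 to 128 GeV. At the measured values $\sin^2\theta_w\approx0.23$ and $\beta\approx1.88$, inequality (2.4) gives $\omega^2<-0.011\,m_Z^2$. Every string therefore has an instability with e-folding time below $10/m_Z$, whatever its winding, flux, condensate or cross section. No such solution can be a stable endpoint for the decay of a $Z$-string.

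The theorem concerns the classical bosonic theory. It does not address fermions or current-carrying strings, whose energy per unit length diverges [7]. Some restriction on the couplings is necessary, since the $Z$-string is stable for a light Higgs and $\theta_w$ near $\pi/2$. Our particular bounds come from the estimates, and we do not claim that they or the growth rate are optimal.

## References

[1] Y. Nambu, Nucl. Phys. **B130** (1977) 505; T. Vachaspati, Phys. Rev. Lett. **68** (1992) 1977.

[2] M. James, L. Perivolaropoulos and T. Vachaspati, Nucl. Phys. **B395** (1993) 534; M. Goodband and M. Hindmarsh, Phys. Lett. **B363** (1995) 58.

[3] F. R. Klinkhamer and P. Olesen, hep-ph/9402207.

[4] W. B. Perkins, Phys. Rev. **D47** (1993) 5224; P. Olesen, hep-ph/9310275.

[5] A. Achúcarro, R. Gregory, J. A. Harvey and K. Kuijken, "Cinderella Strings", hep-th/9312034; Phys. Rev. Lett. **72** (1994) 3646.

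[6] S. W. MacDowell and O. Törnkvist, hep-ph/9503460.

[7] M. S. Volkov, hep-th/0609112; J. Garaud and M. S. Volkov, arXiv:0906.2996; R. Gervalle and M. S. Volkov, arXiv:2504.09304.

[8] J. Garaud and M. S. Volkov, arXiv:1005.3002.

[9] S. Blasi, M. Grandjean, Y. Hamada and A. Mariotti, arXiv:2612.39439.

[10] H. B. Lawson and J. Simons, Ann. Math. **98** (1973) 427; J.-P. Bourguignon and H. B. Lawson, Commun. Math. Phys. **79** (1981) 189; D. R. Cheng, arXiv:1911.04097 and arXiv:2007.10968.

[11] P.-F. Leung, "On the stability of harmonic maps", Lecture Notes in Math. **949** (1982) 122.

[12] G. H. Derrick, J. Math. Phys. **5** (1964) 1252; A. Jaffe and C. Taubes, *Vortices and Monopoles* (Birkhäuser, 1980).
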